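\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remk}[thm]{Remark}

\newcommand{\n}{\mathbf n}
\newcommand{\R}{\mathbb R}
\newcommand{\U}{\mathcal U}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\wcon}{\rightharpoonup}
\numberwithin{equation}{section}

\begin{document}

\title[Forward-backward parabolic equations]{A short proof of the existence of Lipschitz solutions for some forward-backward parabolic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kim and Yan proved that diffusion equations of Perona-Malik and H\"ollig type have infinitely many Lipschitz solutions in every dimension, and they located the gradients of these solutions in two prescribed phases. We give a short proof of their theorem in this detailed form. The main difficulty is to find a suitable open set of gradient-flux pairs. We build one from mixtures of two linear isotropic laws, and its openness follows by factoring a quadratic. The argument also removes the requirement that the two phases be thin.
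\end{abstract}
\maketitle

\section{Introduction}

Let $\Omega\subset\R^n$ $(n\ge1)$ be a bounded domain with outer unit normal $\n$, and let $\Omega_T=\Omega\times(0,T)$ with $T>0$. A quantity that diffuses in $\Omega$ with flux $A$, and does not cross the boundary, is described by the problem
\begin{equation}\label{ib}
\begin{cases}
u_t=\dv(A(Du)) & \mbox{in }\Omega_T,\\
A(Du)\cdot\n=0 & \mbox{on }\partial\Omega\times(0,T),\\
u=u_0 & \mbox{on }\Omega\times\{0\},
\end{cases}
\end{equation}
where $D$ is the gradient in $x$. We consider fluxes $A(p)=f(|p|^2)p$ whose \emph{profile} $\sigma(s)=sf(s^2)$ is not monotone, so that (\ref{ib}) is forward-backward parabolic. In the model of Perona and Malik \cite{PM}, the profile rises and then decays to zero. In that of H\"ollig \cite{Ho}, it rises, falls and rises again.

A \emph{Lipschitz solution} to (\ref{ib}) is a function $u\in W^{1,\infty}(\Omega_T)$ such that, with $w=A(Du)$,
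\begin{equation}\label{weak}
\int_\Omega\big(u(x,\tau)\zeta(x,\tau)-u_0(x)\zeta(x,0)\big)dx=\int_0^\tau\!\!\int_\Omega(u\zeta_t-w\cdot D\zeta)\,dxdt
\end{equation}
for all $\zeta\in C^\infty(\bar\Omega_T)$ and $\tau\in[0,T]$. We fix $\alpha\in(0,1)$ and always assume
\begin{equation}\label{data}
\partial\Omega\in C^{2+\alpha},\quad u_0\in C^{2+\alpha}(\bar\Omega)\mbox{ is non-constant},\quad Du_0\cdot\n|_{\partial\Omega}=0.
\end{equation}

For $n=1$, H\"ollig \cite{Ho} found infinitely many weak solutions for a piecewise linear profile, and Zhang \cite{Zh1,Zh2} treated both types of profiles by differential inclusions. Kim and Yan reached all dimensions, first for $A(p)=p/(1+|p|^2)$ in \cite{KY1} and then in general in \cite{KY2}. Their main theorem reads as follows; the hypotheses on $\sigma$ are stated in Section \ref{sec:statements}.

\begin{thm}[Kim and Yan]\label{thm:1}
Problem $(\ref{ib})$ has infinitely many Lipschitz solutions under either set of assumptions below.

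{\bf Case I:} $\sigma$ satisfies Hypothesis {\rm(PM)}, and $\Omega$ is convex.

{\bf Case II:} $\sigma$ satisfies Hypothesis {\rm(H)}, and $s_1^*<|Du_0(x_0)|<s_2^*$ for some $x_0\in\Omega$.
\end{thm}

The purpose of this paper is to give a short proof of this theorem and of its detailed versions \cite[Theorems 3.1 and 3.5]{KY2}, which are contained in Theorems \ref{thm:PM} and \ref{thm:H} below.

As in \cite{Zh1,Zh2,KY1,KY2}, we solve a modified parabolic problem and add oscillations to the gradient-flux pair of its solution. The available directions of oscillation form the cone
\begin{equation}\label{cone}
\Gamma=\{(q,\gamma)\in\R^n\times\R^n\;|\;q\ne0,\ q\cdot\gamma=0\}.
\end{equation}
Since oscillations have to be cut off, one needs an \emph{open} set $\Sigma\subset\R^{2n}$ within which every point can be split, along such directions, into points close to the graph of $A$. In \cite[Section 5]{KY2}, this set is a union of segments with both ends on the graph. Its openness comes from the implicit function theorem for $2n+1$ equations. The Jacobian is controlled by showing that the gradients at the two ends are nearly parallel, and for this the phases must be thin. Yan \cite[Subsection 4.1]{Ya} later reduced the system to $n+1$ equations, taking the nonvanishing of a determinant as a hypothesis. More recently, Guo, Kim and Yan \cite{GKY} simplified the oscillating building blocks, within a theory that assumes a structural condition on the flux.

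Our new step is to \emph{let the ends of the segments leave the graph}. We ask only that, at each end, the flux be a positive multiple of the gradient, with the two lengths in the region between the branches of $\sigma$. When a point of such a segment is perturbed, the two multiples can be kept fixed. The new ends are then given by linear projections, and one scalar equation remains, which factors (Theorem \ref{thm:geom}). A second splitting, at constant flux, leads to the graph. This needs no derivative of $A$, no determinant and no thinness. We also work with the flux itself, so the vector potential, the matrix inclusion and the inverse of the divergence used in \cite{KY2} do not appear.

The other ingredients are adaptations of known ideas. Laminates of two isotropic conductors are classical in homogenization \cite{MT}. The waves of Lemma \ref{lem:wave} are those of \cite[Lemma 5.7]{KY2} and \cite[Lemma 3.1]{GKY}, written for the flux and with no oscillation in time. In place of Baire's theorem we use almost orthogonal increments, a standard variant of the iterations in \cite{MS} and \cite[Section 5]{DS}. Apart from textbook analysis, we quote only the classical solvability of uniformly parabolic equations (Theorem \ref{thm:classical}), which is also quoted in \cite{KY2}.

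The paper is arranged as follows. Section \ref{sec:approach} derives existence from a density property. Section \ref{sec:statements} gives the hypotheses and the detailed theorems, and Section \ref{sec:prelim} treats the modified parabolic problem. The set $\Sigma$ and the waves are constructed in Section \ref{sec:geometry}. In Section \ref{sec:final} we verify the density property and finish the proofs.

\section{Existence from a density property}\label{sec:approach}

\subsection{Subsolutions and the admissible set}
Let $\Sigma\subset\R^{2n}$ be bounded and open, let $K$ be a compact subset of the graph of $A$, and let $G\subset\Omega_T$ be open. By a \emph{subsolution} we mean a pair $u^*\in C^1(\bar\Omega_T)$, $w^*\in C(\bar\Omega_T;\R^n)$ that satisfies (\ref{weak}) and
\begin{equation}\label{sub}
z^*:=(Du^*,w^*)\in\Sigma\ \mbox{ in }G,\qquad w^*=A(Du^*)\ \mbox{ in }\Omega_T\setminus G.
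\end{equation}
Fix a subsolution and a number $\epsilon>0$. For $\omega=(\varphi,\psi)\in C_c^\infty(G;\R^{1+n})$, define $z_\omega=z^*+(D\varphi,\psi)$ on $G$. The \emph{admissible set} $\U$ consists of all such $\omega$ with
\[
\varphi_t=\dv\psi,\qquad \|\varphi\|_{L^\infty}+\|\varphi_t\|_{L^\infty}<\epsilon,\qquad z_\omega(G)\subset\Sigma.
\]
Note that $0\in\U$. We write $\langle\cdot,\cdot\rangle$ for the inner product of $L^2(G;\R^{2n})$.

\begin{defn}
The set $\U$ has the \emph{density property} if for every $\omega\in\U$, $\delta>0$ and finite set $\mathcal F\subset L^2(G;\R^{2n})$, there is an $\tilde\omega\in\U$ such that
\begin{equation}\label{close}
|\langle z_{\tilde\omega}-z_\omega,g\rangle|<\delta\quad\forall g\in\mathcal F
\end{equation}
and $|\{\dist(z_{\tilde\omega},K)\ge\delta\}|<\delta$.
\end{defn}

\subsection{The general existence theorem}

\begin{thm}\label{thm:general}
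If $\U$ has the density property, then $(\ref{ib})$ has a Lipschitz solution $u$ such that $\|u-u^*\|_{L^\infty(\Omega_T)}\le\epsilon$ and
\begin{itemize}
\item[(i)] $u=u^*$ on $\bar\Omega_T\setminus G$, and $Du=Du^*$ a.e.\ in $\Omega_T\setminus G$;
\item[(ii)] $(Du,A(Du))\in K$ a.e.\ in $G$.
\end{itemize}
\end{thm}

\begin{proof}
1. We choose $\omega_j=(\varphi_j,\psi_j)\in\U$ inductively, writing $z^j=z_{\omega_j}$. Let $\omega_0=0$, and obtain $\omega_{j+1}$ from $\omega_j$ by the density property with $\delta=2^{-j}$ and $\mathcal F=\{z^0,\dots,z^j\}$. Summing (\ref{close}) gives
\[
|\langle z^k-z^j,z^j\rangle|\le2^{1-j}\quad(k>j).
\]
As $\Sigma$ is bounded, a subsequence of $z^j$ has a weak limit $z$ in $L^2$, and $|\langle z-z^j,z^j\rangle|\le2^{1-j}$ for all $j$. Along that subsequence,
\[
\|z-z^j\|_{L^2}^2=\langle z-z^j,z\rangle-\langle z-z^j,z^j\rangle\to0.
\]
Since $\dist(z^j,K)\to0$ in measure, we get $z\in K$ a.e.\ in $G$.

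2. Extend $\omega_j$ by zero to $\R^{n+1}$. We have $|D\varphi_j|\le\operatorname{diam}\Sigma$ and $|\varphi_j|+|(\varphi_j)_t|<\epsilon$. So a further subsequence of $\varphi_j$ converges uniformly to a Lipschitz function $\varphi$, which vanishes outside $G$ and satisfies $|\varphi|\le\epsilon$. Let $u=u^*+\varphi$. By Step 1, $(Du^*+D\varphi_j,w^*+\psi_j)$ converges in $L^2(\Omega_T)$ to a pair $(Du,w)$, which equals $z$ a.e.\ in $G$ and $(Du^*,w^*)$ a.e.\ outside $G$. Hence $w=A(Du)$ a.e.\ in $\Omega_T$, and (i) and (ii) hold.

Each pair $(u^*+\varphi_j,w^*+\psi_j)$ satisfies (\ref{weak}), because $(\varphi_j)_t=\dv\psi_j$ and $\omega_j$ has compact support in $\Omega_T$. In the limit, so does $(u,w)$.
\end{proof}

\section{Hypotheses on the profiles and the detailed theorems}\label{sec:statements}

Let $M_0=\|Du_0\|_{L^\infty(\Omega)}>0$. In both cases $f$ is continuous on $[0,\infty)$. H\"older conditions on non-compact intervals are meant locally.

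\subsection{Case I: profiles of Perona-Malik type}\mbox{}

\textbf{Hypothesis (PM):} For some $s_0>0$, we have $f\in C^{1+\alpha}([0,s_0^2))$ and $\sigma'>0$ on $[0,s_0)$, while $\sigma$ decreases strictly on $[s_0,\infty)$ and tends to $0$ at infinity.

For $0<\rho<\sigma(s_0)$, let $s_-(\rho)<s_0<s_+(\rho)$ be the two roots of $\sigma(s)=\rho$.

\begin{thm}\label{thm:PM}
Assume {\rm(PM)}, let $\Omega$ be convex, and let $0<\tilde r<r<\sigma(M_0)$. For every $\bar r_1\in(0,\tilde r)$ outside a countable set, there are disjoint open sets $\Omega_T^1,\Omega_T^2\subset\Omega_T$, covering $\Omega_T$ up to a null set, and infinitely many Lipschitz solutions $u$ to $(\ref{ib})$ with the following properties.
\begin{itemize}
\item[(a)] $u\in C^{2+\alpha,1+\alpha/2}(\bar\Omega_T^1)$, and the equation holds pointwise in $\Omega_T^1$.
\item[(b)] $|Du|<s_-(\bar r_1)$ in $\Omega_T^1$, and $(x,0)\in\partial\Omega_T^1$ for all $x\in\Omega$ with $|Du_0(x)|<s_-(\bar r_1)$.
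\item[(c)] $|S|>0$, $|L|>0$ and $|S|+|L|=|\Omega_T^2|$, where
\begin{align*}
S&=\Omega_T^2\cap\{s_-(\bar r_1)\le|Du|\le s_-(r)\},\\
L&=\Omega_T^2\cap\{s_+(r)\le|Du|\le s_+(\tilde r)\}.
\end{align*}
\end{itemize}
\end{thm}

\subsection{Case II: profiles of H\"ollig type}\mbox{}

\textbf{Hypothesis (H):} For some $0<s_1<s_2$, we have $f\in C^{1+\alpha}([0,s_1^2)\cup(s_2^2,\infty))$, $\sigma'>0$ on $[0,s_1)\cup(s_2,\infty)$, and $\sigma(s_1)>\sigma(s_2)\ge0$. On $[2s_2,\infty)$, the derivative $\sigma'$ lies between two positive constants.

For $\sigma(s_2)\le\rho\le\sigma(s_1)$, let $s_-(\rho)$ and $s_+(\rho)$ be the roots of $\sigma(s)=\rho$ in $[0,s_1]$ and $[s_2,\infty)$, respectively. Put $s_1^*=s_-(\sigma(s_2))$ and $s_2^*=s_+(\sigma(s_1))$.

\begin{thm}\label{thm:H}
Assume {\rm(H)}, and let $\sigma(s_2)<\tilde r<r<\sigma(\min\{M_0,s_1\})$. For all $\bar r_1\in(\sigma(s_2),\tilde r)$ and $\bar r_3\in(r,\sigma(s_1))$ outside a countable set, there are disjoint open sets $\Omega_T^1,\Omega_T^2,\Omega_T^3\subset\Omega_T$, covering $\Omega_T$ up to a null set, and infinitely many Lipschitz solutions $u$ to $(\ref{ib})$ with the following properties.
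\begin{itemize}
\item[(a)] $u\in C^{2+\alpha,1+\alpha/2}(\bar\Omega_T^1\cup\bar\Omega_T^3)$, and the equation holds pointwise in $\Omega_T^1\cup\Omega_T^3$.
\item[(b)] $|Du|<s_-(\bar r_1)$ in $\Omega_T^1$ and $|Du|>s_+(\bar r_3)$ in $\Omega_T^3$. For $x\in\Omega$, the point $(x,0)$ lies on $\partial\Omega_T^1$ if $|Du_0(x)|<s_-(\bar r_1)$, and on $\partial\Omega_T^3$ if $|Du_0(x)|>s_+(\bar r_3)$.
\item[(c)] $|S|>0$, $|L|>0$ and $|S|+|L|=|\Omega_T^2|$, where
\begin{align*}
S&=\Omega_T^2\cap\{s_-(\bar r_1)\le|Du|\le s_-(r)\},\\
L&=\Omega_T^2\cap\{s_+(\tilde r)\le|Du|\le s_+(\bar r_3)\}.
\end{align*}
\end{itemize}
\end{thm}

These results imply Theorem \ref{thm:1}. Indeed, numbers $\tilde r,r$ as above exist because $M_0>0$ in \textbf{Case I} and $M_0>s_1^*$ in \textbf{Case II}.

\begin{remk}
In \cite{KY2}, the conclusions are obtained for $l_r<\tilde r<r$, where $l_r$ is some number close to $r$. Here one may take $l_r=0$ in \textbf{Case I} and $l_r=\sigma(s_2)$ in \textbf{Case II}. Our version of (PM) is also weaker than the one in \cite{KY2}, which asks for $f\in C^3([0,s_0^2))\cap C^1(s_0^2,\infty)$ and $\sigma'<0$ on $(s_0,\infty)$.
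\end{remk}

From now on, $\tilde r<r$ are fixed as in the relevant theorem. We set
\[
a=s_-(\tilde r),\quad c=s_-(r),\quad d=\min\{s_+(\tilde r),s_+(r)\},\quad b=s_+(r).
\]
Then $0<a<c<d\le b$ and $c<M_0$. In \textbf{Case I}, also $M_0<b=d$. The region between the two branches of $\sigma$,
\[
\mathcal D=\{(s,\rho)\;|\;\tilde r<\rho<r,\ s_-(\rho)<s<s_+(\rho)\},
\]
is a bounded open subset of $(0,\infty)^2$, since $s_\pm$ are continuous on $[\tilde r,r]$.

\section{Some parabolic preliminaries}\label{sec:prelim}

\subsection{The uniformly parabolic problem}
We use the following classical result; see \cite[Theorem 13.24]{Ln}.

\begin{thm}\label{thm:classical}
Assume $(\ref{data})$. Let $\tilde f\in C^{1+\alpha}([0,\infty))$, and suppose that $\tilde\sigma(s)=s\tilde f(s^2)$ satisfies $\theta\le\tilde\sigma'\le\Theta$ for some positive constants $\theta,\Theta$. Let $\tilde A(p)=\tilde f(|p|^2)p$. Then there is a $u^*\in C^{2+\alpha,1+\alpha/2}(\bar\Omega_T)$ with $u^*(\cdot,0)=u_0$ and
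\[
u^*_t=\dv(\tilde A(Du^*))\ \mbox{ in }\Omega_T,\qquad Du^*\cdot\n=0\ \mbox{ on }\partial\Omega\times(0,T).
\]
\end{thm}

The next bound is known \cite{KY2,Ki}. We prove it by doubling the variables, a method due to Kruzhkov; compare \cite{AC}.

\begin{lem}\label{lem:grad}
If moreover $\Omega$ is convex, then $|Du^*|\le M_0$ in $\Omega_T$.
\end{lem}

\begin{proof}
Write $u=u^*$ and assume $0\in\Omega$. By convexity, $x\cdot\n(x)>0$ and $(x-y)\cdot\n(x)\ge0$ for $x\in\partial\Omega$ and $y\in\bar\Omega$. For $\delta,\eta>0$, consider
\[
Z(x,y,t)=u(x,t)-u(y,t)-M_0|x-y|-\eta(|x|^2+|y|^2)-\delta t
\]
on $\bar\Omega\times\bar\Omega\times[0,T]$. Suppose $Z$ has a positive maximum at $(x,y,t)$. Then $x\ne y$, and $t>0$ because $u_0$ is $M_0$-Lipschitz. If $x$ or $y$ were on $\partial\Omega$, the outer normal derivative of $Z$ in that variable would be negative. Hence $x,y\in\Omega$.

We suppress $t$ from the notation. As $h\mapsto Z(x+h,y+h,t)$ is maximal at $h=0$,
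\[
Du(x)-Du(y)=2\eta(x+y),\qquad D^2u(x)-D^2u(y)\le4\eta I.
\]
The matrix $N(p)=D\tilde A(p)$ is symmetric and locally $C^\alpha$ in $p$, with eigenvalues in $[\theta,\Theta]$. Since $Z_t\ge0$ at the maximum,
\begin{align*}
\delta\le u_t(x)-u_t(y)&=N(Du(x)):\big(D^2u(x)-D^2u(y)\big)\\
&\quad+\big(N(Du(x))-N(Du(y))\big):D^2u(y)\le4n\Theta\eta+C\eta^\alpha,
\end{align*}
with $C$ independent of $\eta$. For fixed $\delta$ and small $\eta$ this is impossible, so $Z\le0$. Now let $\eta\to0$ and then $\delta\to0$.
\end{proof}

\subsection{A monotone profile}
Let $J=[0,a]$ in \textbf{Case I} and $J=[0,a]\cup[b,\infty)$ in \textbf{Case II}.

\begin{lem}\label{lem:profile}
There is an $\tilde f$ as in Theorem \ref{thm:classical} such that $\tilde\sigma=\sigma$ on $J$ and $(s,\tilde\sigma(s))\in\mathcal D$ for $a<s<b$.
\end{lem}

\begin{proof}
For small $\delta>0$, let $\chi(s)=\max\{0,1-\dist(s,J)/\delta\}$ and
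\[
g=\chi\sigma'+(1-\chi)\delta,
\]
where $\chi\sigma'$ means $0$ when $\chi=0$. Then $g$ is locally $C^\alpha$, lies between two positive constants, and equals $\sigma'$ on $J$. Fix $\delta$ so small that $g<\sigma'$ on $(a,c]\cup[d,b)$ and $\int_a^bg<r-\tilde r$. Add to $g$ a nonnegative function in $C_c^\infty(c,d)$ to make this integral equal to $r-\tilde r$, and put $\tilde\sigma(s)=\int_0^sg$. Then $\tilde\sigma(a)=\tilde r$, $\tilde\sigma(b)=r$, and $\tilde\sigma=\sigma$ on $J$. The function $\tilde f(s)=\tilde\sigma(\sqrt s)/\sqrt s$ agrees with $f$ near $0$, so it has the required regularity.

Let $a<s<b$ and $\rho=\tilde\sigma(s)$. Then $\tilde r<\rho<r$, so $s_-(\rho)<c<d<s_+(\rho)$. If $s<c$, then $\rho<\sigma(s)$, that is, $s_-(\rho)<s$. If $s>d$, which occurs only in \textbf{Case II}, then $\rho>\sigma(s)$, that is, $s<s_+(\rho)$. In all cases $(s,\rho)\in\mathcal D$.
\end{proof}

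\section{Geometry of the gradient-flux pairs}\label{sec:geometry}

\subsection{The open set $\Sigma$}
For $z=(p,\beta)\in\R^n\times\R^n$, let $Q(z)=p\cdot\beta$. Define
\begin{align*}
K&=\{(s_\pm(\rho)e,\rho e)\;|\;\tilde r\le\rho\le r,\ e\in\mathbb S^{n-1}\},\\
\mathcal C&=\{(se,\rho e)\;|\;(s,\rho)\in\mathcal D,\ e\in\mathbb S^{n-1}\}.
\end{align*}
Thus $K$ is a compact subset of the graph of $A$. For $k>0$, let $E_k=\{(p,kp)\,|\,p\in\R^n\}$ be the graph of the linear law with conductivity $k$. Observe that
\begin{equation}\label{relopen}
\mathcal C\cap E_k=\{(p,kp)\;|\;(|p|,k|p|)\in\mathcal D\}\ \mbox{ is open in }E_k.
\end{equation}

\begin{defn}
Let $\Sigma$ be the union of all open segments $(z_0,z_1)$ such that, for some $k_0>k_1>0$,
\begin{equation}\label{pair}
z_i\in\mathcal C\cap E_{k_i}\ \ (i=0,1),\qquad Q(z_0)<Q(z_1),\qquad Q(z_1-z_0)=0.
\end{equation}
For $V\subset\R^{2n}$, let $R(V)$ be the union of all open segments $(z_0,z_1)$ with
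\[
z_0,z_1\in V,\qquad z_1-z_0\in\Gamma,\qquad[z_0,z_1]\subset\Sigma.
\]
\end{defn}

The following theorem is the core of the paper.

\begin{thm}\label{thm:geom}
The set $\Sigma$ is bounded and open, and contains $\mathcal C$. If $V$ is open, then so is $R(V)$. If in addition $V\supset K$, then $R(R(V))=\Sigma$.
\end{thm}

\begin{proof}
1. The set $\Sigma$ lies in the convex hull of $\mathcal C$, so it is bounded. Given $(se,\rho e)\in\mathcal C$, take $s_-(\rho)<s'<s<s''<s_+(\rho)$. The points
\begin{equation}\label{flat}
z_0=(s'e,\rho e),\qquad z_1=(s''e,\rho e)
\end{equation}
satisfy (\ref{pair}) with $k_0=\rho/s'$ and $k_1=\rho/s''$. Hence $\mathcal C\subset\Sigma$.

2. We show that $\Sigma$ is open. Let $z=(1-\lambda)z_0+\lambda z_1$, where $0<\lambda<1$ and (\ref{pair}) holds. Since $k_0\ne k_1$, we have $\R^{2n}=E_{k_0}\oplus E_{k_1}$; let $\pi_0,\pi_1$ be the corresponding projections. For any $z'\in\R^{2n}$ and $0<\mu<1$,
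\[
z'=(1-\mu)z_0'+\mu z_1',\quad\mbox{where}\quad z_0'=\frac{\pi_0z'}{1-\mu}\in E_{k_0},\quad z_1'=\frac{\pi_1z'}{\mu}\in E_{k_1}.
\]
At $(z',\mu)=(z,\lambda)$ we recover $z_0$ and $z_1$. By (\ref{relopen}), the points $z_0',z_1'$ therefore satisfy the first two conditions in (\ref{pair}) for all $(z',\mu)$ near $(z,\lambda)$. It remains to choose $\mu$ so that $P(z',\mu):=Q(z_1'-z_0')$ vanishes.

As $Q$ is a quadratic form and $Q(z_1-z_0)=0$, we have for all $\tau_0,\tau_1\in\R$
\[
Q(\tau_1z_1-\tau_0z_0)=(\tau_1-\tau_0)\big(\tau_1Q(z_1)-\tau_0Q(z_0)\big).
\]
In particular,
\[
P(z,\mu)=\frac{\lambda-\mu}{\mu(1-\mu)}\left(\frac\lambda\mu\,Q(z_1)-\frac{1-\lambda}{1-\mu}\,Q(z_0)\right).
\]
The last factor is positive for $\mu$ near $\lambda$. Fixing a small $\eta>0$, we obtain $P(z,\lambda-\eta)>0>P(z,\lambda+\eta)$. These inequalities persist for all $z'$ near $z$, and then $P(z',\cdot)$ has a zero in $(\lambda-\eta,\lambda+\eta)$. Thus $z'\in\Sigma$.

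3. Let $V$ be open. A small translate of a segment in the definition of $R(V)$ is again such a segment, so $R(V)$ is open.

Suppose also $V\supset K$. The closed segment joining the points (\ref{flat}) lies in $\mathcal C\subset\Sigma$ and has direction in $\Gamma$. Its ends are in $V$ when $s'$ and $s''$ are close to $s_-(\rho)$ and $s_+(\rho)$. Hence $\mathcal C\subset R(V)$. Now let $z_i=(p_i,k_ip_i)$ satisfy (\ref{pair}). From $k_0|p_0|^2<k_1|p_1|^2$ and $k_0>k_1$ we get $p_0\ne p_1$, so $z_1-z_0\in\Gamma$. Also $z_0,z_1\in\mathcal C\subset R(V)$ and $[z_0,z_1]\subset\Sigma$. Therefore $\Sigma\subset R(R(V))$. The opposite inclusion holds by definition.
\end{proof}

\subsection{Localized waves}

\begin{lem}\label{lem:wave}
Let $\xi=(q,\gamma)\in\Gamma$, $0<\lambda<1$ and $\delta>0$, and let $B\subset\R^{n+1}$ be an open ball. There are sequences $\omega_m=(\varphi_m,\psi_m)\in C_c^\infty(B;\R^{1+n})$ and $\kappa_m\in C(B;[-\lambda,1-\lambda])$ such that
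\begin{itemize}
\item[(a)] $(\varphi_m)_t=\dv\psi_m$;
\item[(b)] $|\varphi_m|+|(\varphi_m)_t|+|(D\varphi_m,\psi_m)-\kappa_m\xi|\to0$ uniformly in $B$;
\item[(c)] $\kappa_m\wcon0$ in $L^2(B)$, and $|\{\kappa_m\notin\{-\lambda,1-\lambda\}\}|<\delta$ for large $m$.
\end{itemize}
\end{lem}

\begin{proof}
The $1$-periodic function equal to $1-\lambda$ on $[0,\lambda)$ and to $-\lambda$ on $[\lambda,1)$ has mean zero. Mollifying it and integrating twice, we find a smooth $1$-periodic $H$ with $-\lambda\le H''\le1-\lambda$, such that $H''\in\{-\lambda,1-\lambda\}$ outside a set of measure less than $\delta/(2|B|)$ in each period. Choose $\chi\in C_c^\infty(B;[0,1])$ with $|B\cap\{\chi\ne1\}|<\delta/2$, and set
\[
h=\frac{\chi(x,t)H(mq\cdot x)}{m^2|q|^2},\qquad\kappa_m=\chi(x,t)H''(mq\cdot x),
\]
\[
\varphi_m=q\cdot Dh,\qquad\psi_m=h_tq+\frac{(q\cdot D\varphi_m)\gamma-(\gamma\cdot D\varphi_m)q}{|q|^2}.
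\]
The last fraction is divergence free, which gives (a). The functions $h_t$, $\varphi_m$, $(\varphi_m)_t$ and $D\varphi_m-\kappa_mq$ are uniformly $O(1/m)$. As $\gamma\cdot q=0$, so is $\psi_m-\kappa_m\gamma$, and (b) follows.

Finally, since $q\ne0$, for every bounded measurable $1$-periodic $g$ the functions $g(mq\cdot x)$ converge weakly in $L^2(B)$ to $\int_0^1g$. Applying this to $H''$ and to the indicator function of $\{H''\notin\{-\lambda,1-\lambda\}\}$ gives (c).
\end{proof}

\section{The density property: proofs of Theorems \ref{thm:PM} and \ref{thm:H}}\label{sec:final}

\subsection{The subsolution}
Take $\tilde f$ from Lemma \ref{lem:profile}, and then $u^*$ from Theorem \ref{thm:classical}. Let
\[
w^*=\tilde A(Du^*),\qquad G=\{(x,t)\in\Omega_T\;|\;a<|Du^*(x,t)|<b\}.
\]
Integration by parts shows that $(u^*,w^*)$ satisfies (\ref{weak}). In $G$ we have $(Du^*,w^*)\in\mathcal C\subset\Sigma$, by Lemma \ref{lem:profile}. In $\Omega_T\setminus G$ we have $|Du^*|\in J$, and hence $w^*=A(Du^*)$; in \textbf{Case I}, this uses the bound $|Du^*|\le M_0<b$ of Lemma \ref{lem:grad}. So (\ref{sub}) holds. Given $\epsilon>0$, let $\U$ be the corresponding admissible set, with $\Sigma$ and $K$ as in Section \ref{sec:geometry}.

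\subsection{Verification of the density property}

\begin{lem}\label{lem:split}
Let $V\subset\R^{2n}$ be open. For every $\omega\in\U$, $\delta>0$ and finite $\mathcal F\subset L^2(G;\R^{2n})$, there is an $\tilde\omega\in\U$ that satisfies $(\ref{close})$ and
\begin{equation}\label{gain}
|\{z_{\tilde\omega}\in V\}|>|\{z_\omega\in R(V)\}|-\delta.
\end{equation}
\end{lem}

\begin{proof}
The set $O=\{z_\omega\in R(V)\}\subset G$ is open, and we may assume it is nonempty. Since $z_\omega$ is continuous and $\Sigma$ and $V$ are open, the definition of $R(V)$ provides, for each point of $O$, some $\xi\in\Gamma$ and $\lambda\in(0,1)$ such that
\begin{equation}\label{ball}
z_\omega(\bar B)+[-\lambda,1-\lambda]\,\xi\subset\Sigma,\qquad z_\omega(\bar B)+\{-\lambda,1-\lambda\}\,\xi\subset V
\end{equation}
for all sufficiently small balls $B\subset\subset O$ centered at that point. By Vitali's covering theorem, finitely many disjoint balls $B_1,\dots,B_l$ of this kind cover $O$ up to measure less than $\delta/2$. Apply Lemma \ref{lem:wave} in each $B_i$, with its own $\xi,\lambda$ and with $\delta/(2l)$ in place of $\delta$. Call the resulting sequences $\omega^i_m,\kappa^i_m$, and let
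\[
\tilde\omega=\omega+\omega_m^1+\dots+\omega_m^l.
\]
The left-hand sides in (\ref{ball}) are compact. For large $m$, property (b) therefore shows that $z_{\tilde\omega}\in\Sigma$ in $B_i$, and that $z_{\tilde\omega}\in V$ wherever $\kappa_m^i\in\{-\lambda,1-\lambda\}$. Outside the balls, $z_{\tilde\omega}=z_\omega$. Hence, for large $m$, (a) and (b) give $\tilde\omega\in\U$, while (b) and (c) give (\ref{close}) and (\ref{gain}).
\end{proof}

\begin{thm}\label{thm:density}
The set $\U$ has the density property.
\end{thm}

\begin{proof}
Given $\omega$, $\delta$ and $\mathcal F$, let $V=\{z\,|\,\dist(z,K)<\delta\}$. By Theorem \ref{thm:geom}, $R(V)$ is open and $z_\omega\in R(R(V))$ everywhere in $G$. Apply Lemma \ref{lem:split} twice with $\delta/2$, first for the set $R(V)$ and then for $V$. The resulting $\tilde\omega\in\U$ satisfies (\ref{close}) and $|\{z_{\tilde\omega}\in V\}|>|G|-\delta$.
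\end{proof}

\subsection{End of the proofs}

\begin{proof}[Proofs of Theorems \ref{thm:PM} and \ref{thm:H}]
1. For each $\epsilon>0$, Theorems \ref{thm:general} and \ref{thm:density} give a Lipschitz solution $u^\epsilon$ with $\|u^\epsilon-u^*\|_{L^\infty}\le\epsilon$. It satisfies (i) of Theorem \ref{thm:general}, and by (ii),
\begin{equation}\label{phases}
|Du^\epsilon|\in[a,c]\cup s_+([\tilde r,r])\quad\mbox{a.e.\ in }G.
\end{equation}
In particular, $|Du^\epsilon|\notin(c,d)$ a.e.\ in $G$.

2. At a maximum point of $u_0$ in $\bar\Omega$ we have $Du_0=0$; on the boundary, this uses $Du_0\cdot\n=0$. Since $Du^*$ is continuous on $\bar\Omega_T$ and $\Omega_T$ is connected,
\begin{equation}\label{range}
\mbox{$|Du^*|$ takes every value of $(0,M_0)$ in $\Omega_T$.}
\end{equation}
As $c<M_0$, there are a ball $B\subset G$ and a unit vector $e\in\R^n$ with
\[
c<e\cdot Du^*\le|Du^*|<d\quad\mbox{in }B.
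\]
By Step 1, $u^\epsilon\ne u^*$. Since $u^\epsilon\to u^*$ uniformly, the family $\{u^\epsilon\,|\,0<\epsilon<\epsilon_0\}$ is infinite for every $\epsilon_0>0$. Moreover, by the divergence theorem,
\[
\int_Be\cdot Du^\epsilon\,dxdt\to\int_Be\cdot Du^*\,dxdt>c|B|\quad\mbox{as }\epsilon\to0.
\]
So we can fix $\epsilon_0$ such that every $u$ in this family satisfies
\begin{equation}\label{large}
|G\cap\{|Du|>c\}|>0.
\end{equation}

3. We check (a)--(c) for such a $u$. Let $\underline s=s_-(\bar r_1)<a$. Let $\bar s=\infty$ in \textbf{Case I} and $\bar s=s_+(\bar r_3)>b$ in \textbf{Case II}. Define open subsets of $\Omega_T$ by
\[
\Omega_T^1=\{|Du^*|<\underline s\},\quad\Omega_T^2=\{\underline s<|Du^*|<\bar s\},\quad\Omega_T^3=\{|Du^*|>\bar s\}.
\]
At most countably many level sets of $|Du^*|$ have positive measure, and $s_\pm$ are injective. So these sets cover $\Omega_T$ up to a null set whenever $\bar r_1,\bar r_3$ avoid a countable set.

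On the closures of $\Omega_T^1$ and $\Omega_T^3$ we have $u=u^*$ and $\tilde A(Du^*)=A(Du^*)$. This gives (a), and also (b), since $Du^*$ is continuous up to $t=0$.

Next, $G\subset\Omega_T^2$, and almost all of $G$ lies in $S\cup L$ by (\ref{phases}). Almost everywhere in $\Omega_T^2\setminus G$ we have $|Du|=|Du^*|\in J\cap(\underline s,\bar s)$, so almost all of this set lies in $S\cup L$ too. As $S$ and $L$ are disjoint, $|S|+|L|=|\Omega_T^2|$. From (\ref{large}) we then get $|L|>0$. Finally, $S$ contains the open set $\{\underline s<|Du^*|<a\}$, which is nonempty by (\ref{range}). Thus $|S|>0$, and (c) is proved.
\end{proof}

\end{document}
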